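# A short proof that Akcoglu's dilation theorem fails on noncommutative $L^p$-spaces, already for $2\times2$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Le Merdy proved that for $1<p\ne2<\infty$ and large $k$, some completely positive contraction on the Schatten class $S^p_k$ has no rigid factorisation, and hence no isometric dilation on a noncommutative $L^p$-space. We deduce this from one scalar inequality, obtained by comparing coefficients in a polynomial identity. The proof uses no operator space theory, no interpolation and no structure theorem for isometries. It covers arbitrary von Neumann algebras and every $k\ge2$.

## 1. Introduction

Throughout, $1<p\neq2<\infty$ and $q=p/(p-1)$. For $k\le\infty$, let $S^p_k$ be the Schatten class on $\ell^2_k$. We write $e_i$ for the basis vectors and $E_{ij}=e_ie_j^*$ for the matrix units. Isometries are linear and need not be onto.

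A linear map $u:S^p_k\to S^p_k$ has a **rigid factorisation** if there are a von Neumann algebra $M$ and isometries
$$T:S^p_k\to L^p(M),\qquad S:S^q_k\to L^q(M)$$
such that $u=S^*T$. Equivalently,
$$\operatorname{tr}(u(x)y)=\tau\big(T(x)S(y)\big)\qquad(x\in S^p_k,\ y\in S^q_k).\tag{1}$$
We do not assume that $M$ is semifinite.

The map $u$ is **dilatable** if $u^n=QU^nJ$ for all $n\ge0$, where $J:S^p_k\to L^p(M)$ and $Q:L^p(M)\to S^p_k$ are contractions and $U$ is an isometry of $L^p(M)$. The case $n=0$ forces $J$ and $Q^*$ to be isometries. So a dilatable map has a rigid factorisation, with $T=UJ$ and $S=Q^*$.

### Previous results

Every positive contraction on a commutative $L^p$-space has an isometric dilation [AS]. Junge and Le Merdy showed that the noncommutative analogue is false:

> For some $k$, there is a completely positive contraction on $S^p_k$ without a rigid factorisation [JLM, Theorem 4.3].

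They gave a nonconstructive proof, and a second proof with an example that works for all sufficiently large $k$ [JLM, Theorem 5.1(2)]. Both proofs use Yeadon's description of isometries, the decomposition of Jordan homomorphisms, and duality for a class of operator space valued $L^p$-spaces constructed for this purpose. The first then invokes a factorisation theorem for $L^p$-matricially normed spaces. The second uses complex interpolation of Haagerup tensor products. The extension to non-semifinite $M$ is stated there with the details omitted.

Duquet [D], using a non-factorisable Schur multiplier of Haagerup and Musat [HM], obtained an example on $S^p_4$. His theorem excludes dilations by *complete* isometries and *complete* contractions, which is a weaker conclusion. I know of no other proof of the full theorem. Later work such as [HRW] and [A] refers to [JLM] for it.

### What is new

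**Theorem.** *Let $2\le k\le\infty$ and $\mu=\max(p,q)$. Let $(\lambda_i)$ be a probability vector of length $k$ such that $0<\lambda_i<16^{-\mu}$ for all $i\ge2$. Put*
$$\xi_i=\tfrac12\big(e_i+\lambda_i^{1/(2p)}e_1\big),\qquad u_\lambda(x)=\sum_i\langle x\xi_i,\xi_i\rangle E_{ii}.$$
*Then $u_\lambda$ is a completely positive contraction on $S^p_k$ with no rigid factorisation. In particular, it is not dilatable.*

There is no restriction on $\lambda_1$, so such vectors exist for every $k\ge2$, including $k=2$ and $k=\infty$. The uniform vector is admissible for finite $k>16^{\mu}$, and it gives exactly the example of [JLM, Section 5].

The new contributions are the scalar inequality (6) below, its elementary proof, and the optimal dimension $k=2$. The shape of the example, and the idea of testing the first column against the diagonal, come from [JLM]. Their auxiliary results on operator space valued norms are neither used nor reproved.

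### Background

We use tracial $L^r$-spaces when $M$ is semifinite and Haagerup's spaces in general. The proof is the same in both settings, with $\tau$ denoting the trace functional on $L^1(M)$.

We use the usual rules of calculation: polar decomposition, Hölder's inequality, cyclicity of $\tau$, the identification $L^r(M_2(M))=M_2(L^r(M))$, and
$$\|x\|_r^r=\tau(|x|^r),\qquad \|x\|_r^2=\|x^*x\|_{r/2}=\|xx^*\|_{r/2}.$$
Beyond these, we need only two standard facts (see [FK, PX]).

* **(F1)** For $0<r<\infty$, the function $\|\cdot\|_r^{\min(r,1)}$ is subadditive.
* **(F2)** For $1<r<\infty$, the space $L^r(M)$ is strictly convex.

## 2. Isometries preserve disjointness

Call $a,b\in L^r(M)$ **disjoint**, written $a\perp b$, if $a^*b=ab^*=0$. This means that their left supports are orthogonal and their right supports are orthogonal. If $a=v|a|$ and $b=w|b|$ are the polar decompositions of disjoint elements, then
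$$a\pm b=(v\pm w)(|a|+|b|)\tag{2}$$
are polar decompositions too. In particular, $\|a\pm b\|_r^r=\|a\|_r^r+\|b\|_r^r$.

The next lemma is classical. It follows from the equality case of Clarkson's inequality, for which see Yeadon [Y] in the semifinite case and Raynaud and Xu [RX, Theorem A.1] in general. We include a proof to keep the argument self-contained.

**Lemma 1.** *Let $1<r\ne2<\infty$. Every isometry $S^r_k\to L^r(M)$ maps disjoint pairs to disjoint pairs.*

*Proof.* Let $a,b$ be the images of two disjoint nonzero elements. After scaling,
$$\|a\pm b\|_r^r=\|a\|_r^r+\|b\|_r^r=1.$$

*Case $r>2$.* We prove slightly more: for any $a,b\in L^r(M)$,
$$\|a\pm b\|_r\le1\le\|a\|_r^r+\|b\|_r^r\quad\Longrightarrow\quad a\perp b.\tag{3}$$
Put
$$R_\pm=\begin{pmatrix}a&\pm b\\0&0\end{pmatrix},\qquad Z_\pm=R_\pm^*R_\pm=\begin{pmatrix}a^*a&\pm a^*b\\ \pm b^*a&b^*b\end{pmatrix}.$$
The parallelogram identity and the triangle inequality give
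$$\|Z_\pm\|_{r/2}=\|R_\pm R_\pm^*\|_{r/2}=\|aa^*+bb^*\|_{r/2}\le\tfrac12\big(\|a+b\|_r^2+\|a-b\|_r^2\big)\le1.$$
The midpoint of $Z_+$ and $Z_-$ has norm $(\|a\|_r^r+\|b\|_r^r)^{2/r}\ge1$. By (F2), $Z_+=Z_-$, so $a^*b=0$. The same argument applied to $a^*,b^*$ gives $ab^*=0$.

*Case $r<2$.* Let $s>2$ be the conjugate exponent. For $x=v|x|\in L^r(M)$, put $x^\#=|x|^{r-1}v^*\in L^s(M)$. Define $\#$ on $L^s(M)$ in the same way, so that $x^{\#\#}=x$.

Define $c,d\in L^s(M)$ by the two equations $c\pm d=(a\pm b)^\#$. Then $\|c\pm d\|_s=1$ and $\tau((a\pm b)(c\pm d))=1$. Averaging over the two signs and applying Hölder's inequality, we get
$$1=\tau(ac)+\tau(bd)\le\|a\|_r\|c\|_s+\|b\|_r\|d\|_s\le\big(\|c\|_s^s+\|d\|_s^s\big)^{1/s}.$$
Hence $c\perp d$ by (3). Now (2) gives $a\pm b=(c\pm d)^\#=c^\#\pm d^\#$, so $a=c^\#$ and $b=d^\#$. These are disjoint, because $\#$ interchanges left and right supports. ∎

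## 3. The obstruction

The key observation is that an isometry builds the whole first row and column out of the single element $T(E_{11})$.

**Lemma 2.** *Let $T:S^p_k\to L^p(M)$ be an isometry and let $H=T(E_{11})$. For each $i$ there are contractions $v_i,w_i\in M$ such that*
$$T(E_{1i}+E_{i1})=v_iH+Hw_i.$$

*Proof.* For $i=1$, take $v_1=w_1=1$. For $i\ge2$, put $Y=T(E_{1i}+E_{i1})$ and $F=T(E_{ii})$.

For real $t$, the vectors $\eta=e_1+te_i$ and $\zeta=te_1-e_i$ are orthogonal, so $\eta\eta^*\perp\zeta\zeta^*$. By Lemma 1,
$$H+tY+t^2F\ \perp\ t^2H-tY+F\qquad(t\in\mathbb R).$$
The two products that define disjointness are therefore identically zero polynomials in $t$. Their coefficients of $1$ and $t$ give
$$H\perp F,\qquad F^*Y=Y^*H,\tag{4}$$
and their coefficients of $t^2$ give
$$Y^*Y=H^*H+F^*F,\qquad YY^*=HH^*+FF^*.\tag{5}$$

Let $\ell$ and $\rho$ be the left and right supports of $F$. By (4), $\ell H=H\rho=0$ and $F^*Y\rho=Y^*H\rho=0$. Hence $\ell Y\rho=0$, that is,
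$$Y=Y(1-\rho)+(1-\ell)Y\rho.$$
Compressing the two identities in (5) by $1-\rho$ and $1-\ell$ respectively, we obtain
$$|Y(1-\rho)|=|H|,\qquad |Y^*(1-\ell)|=|H^*|.$$
By polar decomposition, $Y(1-\rho)=vH$ and $(1-\ell)Y=Hw$ for some contractions $v,w\in M$. Take $v_i=v$ and $w_i=w\rho$. ∎

For a linear map $u$ on $S^p_k$, define
$$d_i(u)=\tfrac12\operatorname{tr}\big(u(E_{1i}+E_{i1})\,E_{ii}\big).$$

**Proposition 3.** *Let $m=\max(p,2)$. If $u$ has a rigid factorisation, then*
$$\sum_i|d_i(u)|^m\le1.\tag{6}$$

*Proof.* Write $u=S^*T$, take $H,v_i,w_i$ from Lemma 2, and put $G_i=S(E_{ii})$. Then $\|H\|_p=\|G_i\|_q=1$, and the $G_i$ are pairwise disjoint by Lemma 1.

The conjugate exponent of $m$ is $n=\min(q,2)$. Let $(c_i)$ be a finitely supported scalar sequence with $\sum_i|c_i|^n\le1$. By (1) and cyclicity of $\tau$,
$$\sum_ic_id_i(u)=\tfrac12\tau\big(H(A+B)\big),\qquad\text{where}\quad A=\sum_ic_iG_iv_i,\quad B=\sum_ic_iw_iG_i.$$
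Disjointness kills the cross terms in $A^*A$. So (F1), applied in $L^{q/2}(M)$, gives
$$\|A\|_q^n=\Big\|\sum_i|c_i|^2\,|G_iv_i|^2\Big\|_{q/2}^{n/2}\le\sum_i|c_i|^n\|G_iv_i\|_q^n\le1.$$
Likewise $\|B\|_q\le1$, using $BB^*$. Hölder's inequality yields $|\sum_ic_id_i(u)|\le1$. Taking the supremum over $(c_i)$ proves (6). ∎

## 4. Proof of the theorem

**Contractivity.** For $a\in S^{2p}_k$, Jensen's inequality gives
$$\sum_i\|ae_i\|^{2p}=\sum_i\langle|a|^2e_i,e_i\rangle^p\le\|a\|_{2p}^{2p}.$$
Since $\sum_i\lambda_i=1$, Minkowski's inequality then gives
$$\Big(\sum_i\|a\xi_i\|^{2p}\Big)^{1/(2p)}\le\tfrac12\|a\|_{2p}+\tfrac12\|ae_1\|\le\|a\|_{2p}.$$
Any $x$ with $\|x\|_p=1$ can be written as $x=b^*a$ with $\|a\|_{2p}=\|b\|_{2p}=1$. By Cauchy–Schwarz,
$$\|u_\lambda(x)\|_p^p\le\sum_i\|a\xi_i\|^p\|b\xi_i\|^p\le1.$$

**Complete positivity.** We have $u_\lambda(x)=\sum_iV_i^*xV_i$ with $V_i=\xi_ie_i^*$.

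**No rigid factorisation.** Whether $p>2$ or $p<2$, we have $\frac1m=\frac1{2p}+\frac1{2\mu}$. Directly from the definition of $u_\lambda$,
$$d_1(u_\lambda)=\tfrac14\big(1+\lambda_1^{1/(2p)}\big)^2\ge\lambda_1^{1/(2p)}\ge\lambda_1^{1/m}.$$
For $i\ge2$, the assumption $0<\lambda_i<16^{-\mu}$ gives
$$d_i(u_\lambda)=\tfrac14\lambda_i^{1/(2p)}=\tfrac14\lambda_i^{-1/(2\mu)}\,\lambda_i^{1/m}>\lambda_i^{1/m}.$$
Therefore
$$\sum_i|d_i(u_\lambda)|^m>\sum_i\lambda_i=1.$$
By Proposition 3, $u_\lambda$ has no rigid factorisation. ∎

## 5. Remarks

1. **The dimension is optimal.** For $k=1$, a contraction is multiplication by a scalar $z$ with $|z|\le1$. It factors rigidly through $\ell^p_2$, with $T(1)=\big(z,(1-|z|^p)^{1/p}\big)$ and $S(1)=(1,0)$.

2. **A small norm does not help.** For uniform $\lambda$, the computation in Section 4 gives $\|(d_i(u_\lambda))\|_{\ell^m}\ge\frac14k^{1/(2\mu)}$. So for $0<\varepsilon\le1$, the map $\varepsilon u_\lambda$ has no rigid factorisation once $k>(4/\varepsilon)^{2\mu}$. This recovers, with an explicit threshold, the quantitative failure implicit in [JLM].

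3. **The failure is stable.** Condition (6) is convex and closed under pointwise limits. So $u_\lambda$ is not even a pointwise limit of convex combinations of maps with rigid factorisations.
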